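\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\renewcommand{\labelenumii}{\textup{(\roman{enumi}.\arabic{enumii})}}
\newcommand{\R}{\mathscr{R}}

\title{A short proof of Dong's theorem\\ on real-rooted flow polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that all roots of the flow polynomial $F(G,\lambda)$ of a
bridgeless graph $G$ are real. In 2018 Dong found strong restrictions on
$G$ in the case that some root lies outside $\{1,2,3\}$, and in 2026
Zhang and Dong used one of his inequalities to show that this case never
occurs. We give a short self-contained proof of both results. Its main
observation is that $2^rF(G,3/2)$ is an odd integer, where $r$ is the
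degree of $F(G,\lambda)$. No zero-free interval for flow polynomials is
needed.
\end{abstract}

\noindent{\bf Mathematics Subject Classifications}: 05C21, 05C31

\section{Introduction}

Throughout, a graph $G=(V,E)$ is a finite undirected multigraph, and a
loop adds $2$ to the degree of its vertex. The {\it flow roots} of $G$
are the roots of its flow polynomial $F(G,\lambda)$, listed with
multiplicity. We write $\R$ for the class of bridgeless graphs all of
whose flow roots are real.

The chromatic polynomial of a chordal graph splits into linear factors
over the integers, so planar duality supplies many members of $\R$.
Kung and Royle proved that these are the only examples with integral
flow roots.

\begin{theo}[\cite{kung}]\label{th-kr}
The bridgeless graphs whose flow roots are all integers are exactly the
duals of chordal plane graphs.
\end{theo}

Dong~\cite{dong18} asked whether $\R$ has any other members, and
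described what they would have to look like. His result needs a few
definitions. A graph is {\it non-separable} if it is connected and has
neither loops nor cut-vertices, or if it is the graph $L$ formed by a
single loop. A partition of $V$ into non-empty sets $V_1,V_2$ determines
an {\it edge-cut} $S$, which consists of the edges between the {\it sides}
$V_1$ and $V_2$. We call $S$ a {\it $j$-edge-cut} if $|S|=j$, and
{\it proper} if $G-S$ has no vertex of degree $0$. A graph is
{\it $3$-edge connected} if each of its edge-cuts has at least three edges.

Let $\R_0$ consist of the graphs $G\in\R$ with at least one
edge\footnote{The edgeless graph $K_1$ is tacitly excluded in
\cite{dong18} as well.} that are non-separable and $3$-edge connected,
have no proper $3$-edge-cut, and remain non-separable when any one edge
is deleted. Denote by $Z_3$ the graph formed by three parallel edges, by
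$k$ the number of vertices of $G$ of degree greater than $3$, and by
$\bar d(G)$ the average degree of these vertices. Put $\mu(x)=1$ for
$x>0$ and $\mu(x)=0$ for $x\le0$. The main theorem of \cite{dong18} reads
as follows.

\begin{theo}[\cite{dong18}]\label{th-dong}
Let $G=(V,E)\in\R$.
\begin{enumerate}
\item If $G$ has a flow root outside $\{1,2,3\}$, then $|E|\ge|V|+17$
and at least $9$ flow roots of $G$ lie in $(1,2)$.
\item If $G\in\R_0\setminus\{L,Z_3,K_4\}$, then
\begin{enumerate}
\item $3\le k<\frac{11}{27}|V|+\frac5{27}$;
\item at least
$\lceil\frac{27k}{11}-\frac{27}{22}\rceil+2\mu(6-k)\ge9$
flow roots of $G$ lie in $(1,2)$;
\item $\bar d(G)>14.656-11.656/k>10.770$;
\item $|V|+8k-7\le|E|<(32|V|-49)/5$.
\end{enumerate}
\end{enumerate}
\end{theo}

We prove it in the following stronger form.

\begin{theo}\label{th-main}
\leavevmode
\begin{enumerate}
\item If $G\in\R$, then all flow roots of $G$ lie in $\{1,2,3\}$.
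\item If $G\in\R_0$, then $G\in\{L,Z_3,K_4\}$.
\end{enumerate}
\end{theo}

Theorem~\ref{th-main} says that no graph meets the hypothesis of either
part of Theorem~\ref{th-dong}, so it implies every assertion of that
theorem. Together with Theorem~\ref{th-kr}, which is not used in our
proofs, it also identifies $\R$ as the class of duals of chordal plane
graphs.

The statement of Theorem~\ref{th-main} is not new. Part (i) is due to
Zhang and Dong~\cite{zhang}, and part (ii) follows by combining their
result with Theorem~\ref{th-dong}. Our contribution is a simpler proof.
The argument in \cite{dong18} depends on the zero-free intervals found in
\cite{dong15,wak}. The argument in \cite{zhang} reduces to non-separable
$3$-edge connected graphs without proper $3$-edge-cuts and compares two
bounds,
\[
2|V|+2k-3+\frac{4(k-1)^2}{|V|-2k}\ \le\ |E|\ \le\ 2|V|-1,
\]
by cases on $|V|$ and $k$. The lower bound is quoted from \cite{dong18},
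where it is derived from two applications of Newton's inequality. The
upper bound comes from the AM--GM inequality and the integrality of
$F'(G,1)$, and it requires that $1$ is a simple root and that no root is
smaller than $1$.

Like Zhang and Dong, we apply AM--GM to numbers whose product is a
positive integer. This is the classical way to see that the trace of a
totally positive algebraic integer is at least its degree. The new point
is to apply it to the numbers $(2x-3)^2$, where $x$ runs over the flow
roots. These are non-negative wherever the real roots lie, and their
product is non-zero by parity. The outcome, Lemma~\ref{le-key}, replaces
both bounds on $|E|$, the results on the location and multiplicity of
roots, and the reduction to non-separable graphs. The surrounding plan,
to count $3$-edge-cuts from the coefficients and to factorize along a
proper one, is that of Kung and Royle~\cite{kung}.

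\section{Basic facts about flow polynomials}

Fix an orientation of $G$ and a finite Abelian group $\Gamma$. A
{\it flow} is a map $E\to\Gamma$ for which inflow equals outflow at each
vertex, and $F(G,|\Gamma|)$ is the number of flows that are nowhere zero.
We use the following textbook properties (see \cite{tut}). The polynomial
$F$ is multiplicative over components, vanishes identically when there is
a bridge, and satisfies
\begin{equation}\label{eq-dc}
F(G,\lambda)=F(G/e,\lambda)-F(G-e,\lambda)
\end{equation}
for each edge $e$ other than a loop. Inclusion--exclusion over the edges
with value zero gives
\begin{equation}\label{eq-exp}
F(G,\lambda)=\sum_{S\subseteq E}(-1)^{|S|}\lambda^{|E|-|S|-|V|+c(S)},
\end{equation}
where $c(S)$ is the number of components of $G-S$. In particular,
$F(G,\lambda)$ has integer coefficients, and $1$ is a flow root whenever
$E\ne\emptyset$.

The two lemmas of this section are known, and we include their proofs for
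completeness. The first can be found in \cite{jac,kung}; the choice of
group in its proof is suggested in \cite{kung}.

\begin{lem}\label{le-cut}
Let $S$ be a $3$-edge-cut of $G$ with sides $V_1,V_2$. For $i=1,2$, form
$G_i$ from $G$ by deleting the edges inside $V_{3-i}$ and merging
$V_{3-i}$ into one vertex. Then
\[
F(G_1,\lambda)F(G_2,\lambda)=(\lambda-1)(\lambda-2)F(G,\lambda).
\]
\end{lem}

\begin{proof}
Take $\Gamma=\mathbb Z_2^t$ with $t\ge2$, and put $q=2^t$. The values of
a flow on an edge-cut sum to zero. Hence a flow of $G$ is the same thing
as a pair of flows of $G_1$ and $G_2$ that agree on $S$. Moreover, a
nowhere-zero flow of any of these graphs restricts on $S$ to a triple
$(a,b,a+b)$ with $a,b$ linearly independent over $\mathbb Z_2$.

There are $(q-1)(q-2)$ such triples, and the automorphisms of $\Gamma$
permute them transitively. So each triple extends to the same number
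$N_i$ of nowhere-zero flows of $G_i$, and
\[
F(G_i,q)=(q-1)(q-2)N_i,\qquad F(G,q)=(q-1)(q-2)N_1N_2.
\]
Thus the two polynomials in the lemma agree at infinitely many points.
\end{proof}

For a connected graph $G$, write $n=|V|$, $m=|E|$ and $r=m-n+1$, and let
$\gamma$ be the number of its $3$-edge-cuts.

\begin{lem}[see \cite{kung}]\label{le-sums}
If $G$ is $3$-edge connected, then $F(G,\lambda)$ is monic of degree $r$,
and its roots $x_1,\dots,x_r$ satisfy
\[
\sum_i x_i=m,\qquad \sum_i x_i^2=m+2\gamma.
\]
\end{lem}

\begin{proof}
The term of $S$ in (\ref{eq-exp}) has degree $r-(|S|-c(S)+1)$. This is
$r-|S|$ if $c(S)=1$, which holds whenever $|S|\le2$. If $c(S)\ge2$, then
at least three edges of $S$ leave each component of $G-S$, so
$|S|\ge3c(S)/2$ and
\[
|S|-c(S)+1\ge c(S)/2+1\ge2.
\]
Equality holds throughout exactly when $c(S)=2$ and $|S|=3$, that is,
when $S$ is a $3$-edge-cut. Therefore
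\[
F(G,\lambda)=\lambda^r-m\lambda^{r-1}
+\left(\binom m2-\gamma\right)\lambda^{r-2}+\cdots,
\]
which gives $\sum x_i=m$ and
$\sum x_i^2=m^2-2\binom m2+2\gamma=m+2\gamma$.
\end{proof}

\section{Graphs whose flow roots are all real}

The next lemma is the key step.

\begin{lem}\label{le-key}
Let $G\in\R$ be $3$-edge connected with $E\ne\emptyset$. Then
$\gamma\ge n-1$, and if $\gamma=n-1$, every flow root of $G$ is $1$ or $2$.
\end{lem}

\begin{proof}
Since $1$ is a flow root, $r\ge1$. As $F(G,\lambda)$ is monic with
integer coefficients,
\[
\prod_i(3-2x_i)=2^rF(G,3/2)
\]
is the sum of $3^r$ and an even integer, and hence is odd. So the $r$
non-negative numbers $(2x_i-3)^2$ have product at least $1$. By the
AM--GM inequality their sum is at least $r$, with equality only if they
all equal $1$, that is, only if every $x_i$ is $1$ or $2$. By
Lemma~\ref{le-sums}, this sum is
\begin{equation}\label{eq-key}
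\sum_i(2x_i-3)^2=4(m+2\gamma)-12m+9r=r+8(\gamma-n+1).
\end{equation}
Both assertions follow.
\end{proof}

Without proper $3$-edge-cuts, only a cubic graph can have $\gamma>n-1$.
The cubic case was settled in \cite{kung}, and here it takes one more sum
of squares.

\begin{lem}\label{le-base}
Let $G\in\R$ be $3$-edge connected with $E\ne\emptyset$ and with no
proper $3$-edge-cut. If $G\ne K_4$, then every flow root of $G$ is $1$
or $2$, and at least $n-1$ vertices of $G$ have degree $3$.
\end{lem}

\begin{proof}
Let $v_3$ be the number of vertices of degree $3$. Each $3$-edge-cut $S$
contains all edges at some vertex, because it is not proper. By $3$-edge
connectivity that vertex has degree exactly $3$, and $S$ is its set of
edges. With Lemma~\ref{le-key} this gives
\[
n-1\le\gamma\le v_3\le n.
\]
If $\gamma=n-1$, we are done by Lemma~\ref{le-key}.

Otherwise $\gamma=v_3=n$, so $G$ is cubic, $m=3n/2$ and $r=n/2+1$. As $1$
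is a flow root, Lemma~\ref{le-sums} gives
\[
4\le\sum_i(x_i-3)^2=(m+2\gamma)-6m+9r=9-n.
\]
Now $n$ is even, and $n\ne2$ because a graph on two vertices has
$\gamma\le1$. Hence $n=4$. In a cubic graph of order $4$, a loop or a
pair of parallel edges would give an edge-cut of size at most $2$. So $G$
is simple, and $G=K_4$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}]
(i) We use induction on $|V|+|E|$. If $E=\emptyset$, then
$F(G,\lambda)=1$ has no roots, so let $E\ne\emptyset$. Any graph whose
flow polynomial divides $(\lambda-1)(\lambda-2)F(G,\lambda)$ belongs to
$\R$, since that flow polynomial is non-zero and has only real roots. The
induction hypothesis therefore settles each of the following cases.
\begin{itemize}
\item $G$ is disconnected. Then $F(G,\lambda)$ is the product of the flow
polynomials of the components.
\item $G$ has a $2$-edge-cut $\{e,f\}$. Then $f$ is a bridge of $G-e$, so
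$F(G,\lambda)=F(G/e,\lambda)$ by (\ref{eq-dc}).
\item $G$ has a proper $3$-edge-cut. Then there is an edge inside each
side, so both graphs $G_1,G_2$ of Lemma~\ref{le-cut} are smaller than
$G$, and each flow root of $G$ is a flow root of one of them.
\end{itemize}
In the remaining case Lemma~\ref{le-base} applies. Since
$F(K_4,\lambda)=(\lambda-1)(\lambda-2)(\lambda-3)$, this proves (i).

\medskip
(ii) We finish as in the case $k=1$ of \cite{dong18}. Let
$G\in\R_0\setminus\{L,K_4\}$, so that $G$ is loopless and $n\ge2$. By
Lemma~\ref{le-base}, all flow roots are at most $2$, and there is a
vertex $u$ such that all other vertices have degree $3$. One of the roots
is $1$, so $m=\sum x_i\le2r-1$, which means that $m\ge2n-1$. Summing the
degrees of the vertices other than $u$ gives $3(n-1)=m+|E(G-u)|$, and
hence $|E(G-u)|\le n-2$.

As $G$ is non-separable, $G-u$ is connected. It has $n-1$ vertices, so it
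is a tree. If this tree had an edge $e$, then $(G-e)-u$ would be
disconnected and $G-e$ would be separable, contrary to $G\in\R_0$. Thus
$G-u$ is a single vertex, and $G=Z_3$.
\end{proof}

This completes the proof of Theorem~\ref{th-dong} as well.

\medskip
\noindent{\bf Remark}: Identity (\ref{eq-key}) can be rewritten as
\[
\sum_i(x_i-1)(x_i-2)=2(\gamma-n+1).
\]
The negative terms on the left come precisely from the roots in $(1,2)$,
the interval that features in Theorem~\ref{th-dong}.
Lemma~\ref{le-key} shows that the other roots always compensate for them,
which is why they never have to be located or counted.

\end{document}
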